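\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\di}{d_I}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Soc}{Soc}
\begin{document}
\title{Shorter proofs of the invariable generation bounds\\ for permutation and linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tracey proved that $\lfloor 3n/2\rfloor$ elements suffice to invariably generate a finite completely reducible linear group of dimension $n$, with sharper bounds over the fields of order $2$ and $3$. We give a much shorter proof, in which a leading term argument along the cycles of a derangement and a lemma on $\Sym(3)\wr S$ remove the need for machine calculations. The same leading term argument gives his bounds $O(n/\sqrt{\log n})$ and $O(\log n/\sqrt{\log\log n})$ for transitive and primitive permutation groups of degree $n$.
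\end{abstract}

\section{Introduction}
How many conjugacy classes of a finite group are needed to ensure that every choice of representatives generates it? We consider this question for permutation and linear groups.

\begin{Definition}
A subset $X$ of a finite group $G$ \emph{invariably generates} $G$ if no proper subgroup meets the conjugacy class of every member of $X$. The least size of such a subset is $\di(G)$.
\end{Definition}

For even $n$, let $B_n=3^{n/2}{:}2\le GL_2(2)^{n/2}$, where the involutions invert $3^{n/2}$. We call the following groups \emph{exceptional}: $B_n\le GL_n(2)$; the subgroups $7{:}3$ and $L_3(2)$ of $GL_3(2)$; and $Sp_4(2)\cong S_6$ in $GL_4(2)$.

\subsection{Warnings}
The clause on $\F_2$ in the arXiv version of \cite[Theorem 1.5]{Tr} needs two small corrections, which are made below. The groups $7{:}3$ and $L_3(2)$ have $\di=2>3/2$, and $B_{n-1}$ with a trivial summand added has $\di>n/2$. On the other hand, Part 2 of that theorem needs no exception.

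Our proofs involve no new computation, but they do depend on the classification of finite simple groups, through the published results in Theorems \ref{Known} and \ref{Small}.

\subsection{History and main results}
Kantor, Lubotzky and Shalev \cite{KLS} began the systematic study of $\di$, and showed that it is not bounded in terms of the ordinary generator number $d$. Nevertheless, several bounds for $d$ remain true for $\di$. Detomi and Lucchini \cite{DL} proved this for arbitrary permutation groups, and Tracey \cite{Tr} obtained the next three theorems.

\begin{Theorem}\label{Trans}
If $G$ is a transitive permutation group of degree $n\ge2$, then $\di(G)\ll n/\sqrt{\log n}$.
\end{Theorem}

\begin{Theorem}\label{Prim}
If $G$ is a primitive permutation group of degree $n\ge3$, then $\di(G)\ll \log n/\sqrt{\log\log n}$.
\end{Theorem}

A linear group is \emph{weakly quasiprimitive} if all its characteristic subgroups act homogeneously. By Clifford's theorem, primitive linear groups have this property.

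\begin{Theorem}\label{Main}
Let $\F$ be a field.
\begin{enumerate}
\item If $G\le GL_n(\F)$ is finite and completely reducible, then $\di(G)\le 3n/2$. If $|\F|=3$, then $\di(G)\le n$. If $|\F|=2$, then $\di(G)\le n/2$, unless $G$ acts as an exceptional group on the sum of its non-trivial constituents. An exceptional group of dimension $n$ has $\di=\lfloor n/2\rfloor+1$.
\item If $R\le GL_n(\F)$ is finite and weakly quasiprimitive, $Z_0$ is its group of scalars, and $H$ is subnormal in $R$, then $\di(HZ_0/Z_0)\le 2\log n$.
\end{enumerate}
\end{Theorem}

For $d$, the permutation group bounds are due to Lucchini, Menegazzo and Morigi \cite{LMM1,LMM2}, and the linear ones to Kov\'acs and Robinson \cite{KR} and to Holt and Roney-Dougal \cite{HRD}. None of these bounds is used here. The only earlier proof of Theorem \ref{Main} that we know is in \cite{Tr}. It treats blocks of dimension up to $17$ in eleven cases, with further subdivision by the number of blocks, and relies on \textsc{Magma} searches through databases of transitive and irreducible groups.

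\subsection{Strategy and layout}
Like \cite{HRD,Tr}, we embed an irreducible group in $R\wr S$ with $R$ primitive, and prove the two parts of Theorem \ref{Main} together. The simplification comes from a single inequality,
\[\di(G)\le \tfrac12 s\,(w(N)+1),\]
valid for every number $s\ge2$ of blocks. Here $N$ is the group induced on a block by the kernel of the action on blocks, and the \emph{weight} $w(N)$ does not involve $S$. So no case distinction on $S$ reaches the proof of Theorem \ref{Main}. Two points make the inequality sharp enough. Abelian factors are charged according to their length as $N$-modules rather than their dimension, and a quotient $\Sym(3)$ is charged only once.

The method of leading terms, and its connection with products of chains, are due to Bryant, Kov\'acs and Robinson \cite{BKR}. Its combination with Sylow subgroups comes from \cite{LMM1}; see also \cite{Tr2}. Our variant chooses the prime independently of the characteristic of the module. The analysis of weakly quasiprimitive groups follows the outline of \cite{HRD}.

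Section \ref{Pre} contains background, Section \ref{Wr} the wreath product inequality, and Section \ref{Few} four small calculations. Theorem \ref{Main} is proved in Section \ref{Lin}, and Theorems \ref{Trans} and \ref{Prim} in Section \ref{Perm}.

\medskip\noindent\textbf{Notation.} Groups are finite and named as in \cite{Atlas}. Logarithms are to base $2$, and $\ll$ hides an absolute constant. The least number of generators of a $G$-module $M$ is $d_G(M)$. We write $\ell(G)$ for the length of a chief series with non-abelian factors counted twice, and $h(G)$ for the maximum of $\di$ on the subnormal subgroups of $G$.

\section{Preliminary results}\label{Pre}
\subsection{Invariable generation and composition length}
\begin{Theorem}\label{Known}
Let $T$ be a non-abelian simple group, of minimal permutation degree $\mu(T)$.
\begin{enumerate}[(i)]
\item $\di(T)=2$ \textup{\cite[Theorem 1.3]{KLS}, \cite{GM}}, and $|\Out(T)|\le\mu(T)$ \textup{\cite[Lemma 2.7]{AG}}.
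\item If $S\le\Sym(s)$, then $\di(S)\le s/2$, unless $s=3$ and $S=\Sym(3)$ \textup{\cite[Theorem 1]{DL}}.
\item A primitive permutation group of degree $n$ has composition length at most $\frac83\log n$ \textup{\cite[Theorem 1.3]{GPRV}}.
\end{enumerate}
\end{Theorem}

The first two parts of the next lemma are essentially in \cite{KLS,DL}.

\begin{Lemma}\label{Basic}
Let $N\unlhd G$.
\begin{enumerate}[(i)]
\item $\di(G)\le\di(G/N)+\di(N)$. The last term can be replaced by $d_G(N)$ if $N$ is abelian, and by $0$ if $N\le\Phi(G)$.
\item If $Z\le Z(N)$ is cyclic and normal in $G$, and $N/Z$ is a non-abelian chief factor of $G$, then $\di(G)\le\di(G/N)+2$.
\item If $X$ has a unique maximal normal subgroup, then $\di(X\times Y)\le\max\{\di(X),\di(Y)+1\}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Lift an invariable generating set of $G/N$. A subgroup $H$ meeting the classes of the lifts satisfies $HN=G$. Hence, if it meets the $G$-class of $x\in N$, it meets the $N$-class of $x$. This gives (i).

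For (ii), let $Z=\langle z\rangle$, and choose $x,y$ in a component $Q$ of $N$ which invariably generate $Q/Z(Q)$. Add $xz$ and $y$ to the lifts. Then $(H\cap N)Z\ge Q$, so $H$ contains the perfect group $Q$. It therefore contains $z$ and all conjugates of $Q$.

For (iii), take invariable generators $x_1,x_2,\dots$ of $X$ and $y_1,y_2,\dots$ of $Y$, with $x_1$ outside the maximal normal subgroup. Use $(x_1,1),(x_2,y_1),(x_3,y_2),\dots$. A subgroup meeting their classes is subdirect. Its intersection with $X$ is thus normal and contains $x_1$, so equals $X$.
\end{proof}

Consequently $\di(G)\le\ell(G)\le\log|G|$ and $h(G)\le h(N)+h(G/N)$. We shall also use the fact that two commuting members of coprime orders in an invariable generating set can be replaced by their product.

\subsection{Quasisimple groups of small degree}
Consider a faithful absolutely irreducible representation, of degree $t$, of a quasisimple group with simple quotient $T$. Let $A\le\Out(T)$ be induced by the automorphisms that preserve it up to equivalence, and let $\alpha$ be the maximum of $\di$ on the subgroups of $A$. The following facts are read from the structure of $\Out(T)$ in \cite[Chapters 2 and 5]{KL} and the lists of small representations in \cite{HM,Lu}, which are collected in \cite[Chapters 4, 5 and 8]{BHR}.

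\begin{Theorem}\label{Small}
\begin{enumerate}[(i)]
\item $\Out(T)$ has a normal series with at most three cyclic factors, or is the direct product of $S_4$ and a cyclic group. If $t\le5$ then $A$ is metacyclic, and if $t=3$ then $|A|\le3$. If $t=2$, then $T.A$ is $L_2(q)$ or $PGL_2(q)$ for some $q$, and $A=1$ in characteristic $2$.
\item Suppose the representation can be written over $\F_4$. If $t=4$ then $|A|\le2$. If $t=3$ then $A=1$, unless $T=L_3(4)$ and $|A|=3$.
\item Suppose it can be written over $\F_2$. Then $T.A=L_t(2)$ if $t\in\{3,5\}$; $T.A$ is $S_5$, $S_6$, $A_7$ or $A_8$ if $t=4$; $|A|\le2$ if $t\in\{6,7\}$; and $A$ is metacyclic if $t\in\{8,9\}$.
\end{enumerate}
\end{Theorem}

In particular, $\di\le3$ for all subgroups of $\Out(T)$, so $\alpha\le3$.

\subsection{Weakly quasiprimitive linear groups}
\begin{Lemma}\label{Structure}
Let $R\le GL_n(\F)$ be finite and weakly quasiprimitive. There are normal subgroups $Z\le L\le R_0$ of $R$, a field extension $\E/\F$ of degree $f$, and an integer $m=m_1\cdots m_k$ with $fm\mid n$, as follows.
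\begin{enumerate}[(i)]
\item $R$ acts on $\E$ by $\F$-automorphisms, with kernel $R_0$. Also $Z(R)\le Z\le\E^\times$ and $C_{R_0}(L)=Z$.
\item $L$ is a central product of $Z$ and normal subgroups $L_1,\dots,L_k$ of $R$. Thus $R_0/Z$ is a subdirect product of the groups $X_i=R_0/C_{R_0}(L_i)$.
\item Each $L_i$ has one of two types.

\emph{Type I:} $L_i$ is a $q$-group with $Z(L_i)\le Z$ and $|L_i'|=q$. Commutators make $U=L_i/Z(L_i)$ a symplectic space of dimension $2a$ over $\F_q$, on which $X_i$ is completely reducible. Here $m_i=q^a$.

\emph{Type II:} $L_i$ is a product of $u$ components, permuted transitively by $R$, and $T^u\le X_i\le (T.A)\wr\Sym(u)$ with $T,A,t$ as above. Here $m_i=t^u$. If $\F$ is finite, the representation of degree $t$ can be written over $\E$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Take $Z$ maximal among the abelian characteristic subgroups of $R$. Put $C=C_R(Z)$, and let $L$ be the generalised Fitting subgroup of $C$. By maximality, $Z$ contains $Z(R)$ and every abelian characteristic subgroup of $L$. As $L$ is homogeneous, it spans a simple $\F$-algebra. Let $\E$ be the centre of this algebra, $m^2$ its dimension over $\E$, and $R_0=C_R(\E)$. Then $L\le R_0\le C$, and (i) follows.

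Let the $L_i$ be the non-abelian groups $O_q(L)$ and the products of the $R$-orbits of components. Hall's theorem \cite[(23.9)]{As} shows that each such $O_q(L)$ is the central product of a cyclic and an extraspecial group. Over the algebraic closure of $\E$, the group $L$ has just one irreducible constituent, of degree $m$, and $R_0$ preserves it. It is a tensor product of faithful irreducible modules for the $O_q(L)$ and the components, whose characters take values in $\E$. This gives everything except complete reducibility.

The radical and socle of the $C$-module $U$ are mutually perpendicular and $\Aut(R)$-invariant. Their intersection therefore lifts to an abelian characteristic subgroup of $L$, and so is zero. Hence the radical is zero, and Clifford's theorem applies to $R_0\unlhd C$.
\end{proof}

\section{Wreath products}\label{Wr}
\subsection{Submodules of induced modules}
Let $S$ be transitive on a set $\Omega$ of size $s\ge2$. Given a total order on $\Omega$, write $\omega\to\omega'$ if some $g\in S$ maps $\omega$ to $\omega'$, and maps all points below $\omega$ to points below $\omega'$. This relation is transitive. Let $\kappa(S)$ be the least number of sequences $\omega_1\to\omega_2\to\cdots$ needed to partition $\Omega$, over all total orders.

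\begin{Lemma}\label{Module}
Let $\bigoplus_{\omega\in\Omega}V_\omega$ be a finite $G$-module whose summands are permuted by $G$ as $S$. Suppose that $K\unlhd G$ fixes each $V_\omega$, and that these have composition length $\lambda$ as $K$-modules. Then $d_G(M)\le\kappa(S)\lambda$ for every submodule $M$.
\end{Lemma}
\begin{proof}
For a submodule $M'$, let $M'(\omega)$ be the set of $\omega$-coordinates of those elements of $M'$ which vanish above $\omega$. It is a $K$-submodule of $V_\omega$, and $|M'|=\prod_\omega|M'(\omega)|$. If $g$ witnesses $\omega\to\omega'$, then $M'(\omega)^g\le M'(\omega')$.

Start with $M'=0$ and walk along each sequence in turn. At the point $\omega$, as long as $M'(\omega)\ne M(\omega)$, adjoin to $M'$ a generator from $M$ which enlarges $M'(\omega)$. The length of $M'(\omega)$ increases with each new generator, and does not drop on moving to the next point of the sequence. So each sequence uses at most $\lambda$ generators. At the end, $|M'|=|M|$.
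\end{proof}

\begin{Lemma}\label{Kappa}
\begin{enumerate}[(i)]
\item $\kappa(S)$ is at most the number of cycles of any $g\in S$. In particular, $\kappa(S)\le s/2$.
\item $\kappa(S)\ll s/\sqrt{\log s}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) List $\Omega$ one cycle after another, each in the order $\omega,\omega^g,\dots$. Then $g$ witnesses each step within a cycle. By Jordan's theorem, $S$ contains a derangement, and this has at most $s/2$ cycles.

(ii) Write $s=\prod p^{k_p}$, and choose $p$ to maximise $y=p\sqrt{k_p}$. Then
\[\log s\le y^2\sum_{q\text{ prime}}q^{-2}\log q\ll y^2 .\]
List $\Omega$ by the orbits of a Sylow $p$-subgroup $P$. Each orbit $\Delta$ has size $p^k$ with $k\ge k_p$.

We claim that $\Delta$ can be ordered, and identified with $\{0,\dots,p-1\}^k$, so that $P$ witnesses $\omega\to\omega'$ whenever $\omega\le\omega'$ in every coordinate. Take $Q\lhd P$ of index $p$ containing a point stabiliser, an orbit $\Delta_0\subset\Delta$ of $Q$, and $x\in P\setminus Q$. Order $\Delta_0$ by induction on $k$, list $\Delta$ as $\Delta_0,\Delta_0^x,\dots,\Delta_0^{x^{p-1}}$, and label $\delta^{x^i}$ by $(\delta,i)$. Then $x$ witnesses $(\delta,i)\to(\delta,i+1)$. If $g\in Q$ witnesses $\delta\to\delta'$, then $x^{-i}gx^i$ fixes every $Q$-orbit and witnesses $(\delta,i)\to(\delta',i)$. The claim follows.

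By \cite{BTK}, the number of chains needed to partition $\{0,\dots,p-1\}^k$ is the largest coefficient of $(1+X+\dots+X^{p-1})^k$. This is less than $2p^{k-1}/\sqrt k$ by \cite[Remark (b)]{MR}. Summing over the orbits gives $\kappa(S)\le2s/y$.
\end{proof}

\subsection{Application to large subgroups}
A subgroup $G$ of $R\wr S$ is \emph{large} if it projects onto $S$ and the stabiliser of each coordinate induces $R$ there. For such a $G$, put $K=G\cap R^s$. The projections of $K$ to the coordinates are all equal to one normal subgroup $N$ of $R$.

\begin{Lemma}\label{Sthree}
If $N\cong\Sym(3)$, then $\di(G)\le s$.
\end{Lemma}
\begin{proof}
Let $M=K\cap(N')^s$. Each coordinate gives a sign character of $K$. Grouping together the coordinates with the same character, we obtain $k$ classes of size $b$, permuted transitively by $G$. The characters being distinct, $M$ is the direct sum of its subgroups $M_1,\dots,M_k$ supported on the classes. Also $K/M$ embeds in the permutation module $\F_2^k$.

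Suppose that $k\ge2$. By Lemmas \ref{Module} and \ref{Kappa}, at most $k/2$ involutions generate $K/M$ as a $G$-module. They cannot all be odd in every coordinate, so one of them centralises some $M_j$. A basis of $M_j$ has at most $b$ elements and generates the $G$-module $M$. Multiplying one basis element by this involution saves a generator. Since $k/2+b-1\le kb/2$, we get $\di(G)\le\di(S)+\lfloor s/2\rfloor\le s$.

Now let $k=1$. Then $K=M\langle z\rangle$ with $z$ an involution inverting $M$. Hence $G=M\rtimes X$, where $X=C_G(z)$ and $X/\langle z\rangle\cong S$. Lift a smallest invariable generating set of $S$ to $g_1,\dots,g_d\in X$. Not all of its members can have fixed points, so we may assume that $g=g_1$ induces a derangement, with $c$ cycles. Choose module generators $v_1,\dots,v_c$ of $M$. The $g_i$, the $v_j$ and $z$ invariably generate $G$, and we are done if $d+c<s$. Otherwise $d+c=s$, and we must save one element. Here either $s=3$, or $c=s/2$ and $g^2\in\langle z\rangle$.

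If $s=3$, choose the lift $g$ of order $6$. In that case, or if $g^2=z$, omit $z$. If $g^2=1$, write $v_1=v_+v_-$, where $g$ centralises $v_+$ and $gz$ centralises $v_-$. Replace $g,z,v_1$ by $gv_+$ and $gzv_-$. A subgroup $H$ meeting the classes of the new set meets those of $g,gz,v_+$ and $v_-$. Modulo $M$, it supplements the central subgroup $\langle z\rangle$, so it contains both $g$ and $gz$. Thus $HM=G$, and then $M\le H$.
\end{proof}

\begin{Definition}
Let $1=N_0\le\dots\le N_e=N$ be normal subgroups of $R$, with repetitions allowed. Give each factor $V=N_i/N_{i-1}$ a weight by any rule that applies:
\begin{enumerate}[(a)]
\item $2h(V)$, for arbitrary $V$;
\item $2$, if $V$ is cyclic and centralised by $R$, or is a non-abelian chief factor of $R$;
\item $\max\{1,\lambda\}$, if $V$ is abelian and has length $\lambda$ as an $N$-module;
\item $1$, if $i=e$ and $V\cong\Sym(3)$.
\end{enumerate}
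The \emph{weight} $w(N)$ is the least total obtainable when at least one of (b), (c), (d) is used.
\end{Definition}

Note that $w(N)\le2h(N)+1$ and $w(N)\le\max\{1,\ell(N)\}$.

\begin{Proposition}\label{Wreath}
Let $G$ be large in $R\wr S$, with $s\ge2$. Then
\begin{enumerate}[(i)]
\item $\di(G)\le\di(S)+\min\{s\,h(N),\ \kappa(S)\ell(N)\}$;
\item $\di(G)\le s(w(N)+1)/2$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Put $K_i=K\cap N_i^s$. Using Lemma \ref{Basic}, we bound the number of generators contributed by $M=K_i/K_{i-1}\le V^s$.

Filtering by coordinates gives a series for $M$ whose $s$ factors are normal subgroups of $V$. So $M$ contributes at most $s\,h(V)$. If $V$ is abelian, it contributes at most $\kappa(S)\lambda$ by Lemma \ref{Module}. If $V$ is a non-abelian chief factor and $M\ne1$, then $M$ is a subdirect product of simple groups which $G$ permutes transitively. It is then a product of diagonal subgroups permuted transitively by $G$, so it is a chief factor and contributes at most $2$. This proves (i).

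As $\kappa(S)\le s/2$, each factor weighted by (a), (b) or (c) contributes at most $s/2$ times its weight. If (d) is used, Lemma \ref{Sthree} gives $\di(G/K_{e-1})\le s$, and (ii) follows. Otherwise (ii) follows from $\di(S)\le s/2$, provided that $s\ne3$.

For $s=3$ we have $\di(S)\le2$, and need to recover $1/2$ from a factor weighted by (b) or (c). Since $\kappa(S)=1$, this is clear unless $V$ is cyclic and central. In that case $M$ lifts to a sublattice of $\mathbb Z^3$ invariant under a $3$-cycle. The vectors of sum zero in this lattice form a cyclic module over the principal ideal domain $\mathbb Z[e^{2\pi i/3}]$, and the quotient is cyclic. So $M$ contributes at most $2$ rather than $3$.
\end{proof}

\section{Invariable generator numbers of some small groups}\label{Few}
\begin{Lemma}\label{Four}
\begin{enumerate}[(i)]
\item For $q=p^e\ge5$ odd, any two elements of orders $q+1$ and $p$ generate $PGL_2(q)$.
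\item $\di(S_6)=3$.
\item $\di(\Gamma L_3(4))\le3$.
\item If $Y\le GL_2(3)$, then $\di(Y)\le2$, and $w(Y)\le3$ in any group in which $Y$ is normal.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) By Dickson's list of subgroups, a maximal subgroup containing an element of order $q+1$ is dihedral of order $2(q+1)$.

(ii) We have $\ell(S_6)=3$. The subgroup $S_3\wr S_2$ meets all classes except the $4$-cycles and $5$-cycles, so an invariably generating pair contains one of these. Both classes meet $S_5$ and $PGL_2(5)$. The other element must avoid these two subgroups, so it has cycle type $(4,2)$. But then both classes meet $S_4\times S_2$, or both meet $A_6$.

(iii) Take a Singer cycle of order $63$, an element of order $5$, and an element outside $GL_3(4)$. No maximal subgroup of $L_3(4)$ has order divisible by $35$ \cite{Atlas}. So a subgroup meeting the three classes contains $SL_3(4)$, and it maps onto the quotient $\Sym(3)$.

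(iv) Either $Y$ is metacyclic, or $Y\ge SL_2(3)$ and $Y/\Phi(Y)\le S_4$. Hence $\di(Y)\le2$. We have $\ell(Y)\le3$ unless $Y$ is $SD_{16}$ or $GL_2(3)$. These have characteristic series with factors $C_8,C_2$ and $C_2,2^2,\Sym(3)$, of weights $2,1$ and $1,1,1$.
\end{proof}

Observe also that $d(B_n)=\di(B_n)=n/2+1$, because all subgroups of $3^{n/2}$ are normal in $B_n$, and that $\di(7{:}3)=\di(L_3(2))=2$. This proves the last assertion of Part 1 of Theorem \ref{Main}.

\section{Linear groups and the proof of Theorem \ref{Main}}\label{Lin}
We prove Part 2, and Part 1 for irreducible groups, by a joint induction on $n$. For each $n$, fields of characteristic $2$ are treated first. Reducible groups are left to the end. We keep the notation of Lemma \ref{Structure}.

\subsection{Proof of Part 2}
It suffices to show that
\begin{equation}\label{Factor}
h(X_i)\le2\log m_i\quad\text{for each }i .
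\end{equation}
Indeed, we then have $h(R_0/Z)\le2\log m$. If $f=1$, then $R=R_0$ and $Z=Z_0$. If $f\ge2$, then $h(R)\le\log f+1+2\log m\le2\log n$.

\medskip\noindent\emph{Type I.} We show, by induction on $a$, that $\di(H)\le2a\log q$ for every $H\le\Aut(L_i)$ which centralises $Z(L_i)$ and is completely reducible on $U$. Automorphisms trivial on both $Z(L_i)$ and $U$ are inner. So $H$ is an extension of a submodule of $U$ by the group $Y$ that it induces on $U$.

If $U$ has a proper $H$-invariant orthogonal decomposition, apply induction to the action of $H$ on the preimage of one summand, and to the action of the kernel on the preimage of the other. Otherwise $U$ is irreducible, or is the sum of two mutually dual irreducible submodules. Accordingly $\di(H)\le1+\di(Y)$ with $Y\le GL_{2a}(q)$ irreducible, or $\di(H)\le2+\di(Y)$ with $Y\le GL_a(q)$ irreducible.

Part 1 is available for $Y$. For $2a\le q^a\le n$, with $2a=n$ only if $q=2$, and then $\F$ does not have characteristic $2$. We obtain $\di(H)\le4a$ if $q\ge5$, $\di(H)\le3a$ if $q=3$, and $\di(H)\le2a$ if $q=2$ and $a\ge2$. If $q=2$ and $a=1$, then $H\le S_4$ and $\di(H)\le2$.

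\medskip\noindent\emph{Type II.} A subnormal subgroup $H$ of $X_i$ contains or centralises each simple factor. Hence $T^v\le H\le(T.A)\wr\Sym(v)$ for some $v\le u$, and we show that $\di(H)\le2v\log t$. Passing to the group induced on an orbit and to the kernel, we may assume that $H$ is transitive on the $v\ge1$ factors. By Theorem \ref{Known}(ii),
\begin{equation}\label{Top}
\di(Y)\le\alpha v+v-1\quad\text{for all }Y\le A\wr\Sym(v).
\end{equation}
Thus $\di(H)\le(\alpha+1)v+1\le(\alpha+2)v$. By Theorem \ref{Small}(i), $\alpha+2\le2\log t$, except when $t=2$ and $|A|=2$. In that case $H/T^v\le\Sym(2v)$, so $\di(H)\le2+v\le2v$ if $v\ge2$. If $v=1$, then $H$ is simple or Lemma \ref{Four}(i) applies. \qed

\subsection{Proof of Part 1 for irreducible groups}
Let $\varepsilon=1/2$, $1$ or $3/2$ according as $|\F|=2$, $|\F|=3$ or $|\F|>3$. An imprimitive irreducible group is large in some $R\wr S$, where $R\le GL_r(\F)$ is primitive and $n=rs$. Here $r>1$ if $|\F|=2$, since permutation matrices have a fixed vector. By Proposition \ref{Wreath}(ii), the following result is all that we need.

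\begin{Proposition}
Let $R\le GL_r(\F)$ be finite and primitive, with $r>1$ if $|\F|=2$. Then $\di(R)\le\varepsilon r$ unless $R$ is exceptional, and $w(N)\le2\varepsilon r-1$ for all $N\unlhd R$.
\end{Proposition}

\begin{proof}
We begin with an estimate for finite $\F$, when $R/R_0$ is cyclic. Put $\beta_i=\lfloor2\log m_i\rfloor$ in Type I and $\beta_i=(\alpha+1)u+1$ in Type II, and let $\beta=\sum\beta_i$. In characteristic $2$ we have $\beta\le\lfloor2\log m\rfloor$, as we saw above.

Suppose that some $L_i$, say $L_1$, has Type II. The groups $C_{R_0}(L_{j+1}\cdots L_k)$ form an $R$-invariant series from $Z$ to $R_0$, whose $j$th factor is normal in $X_j$. In Type I this factor has $h\le\beta_j$, by \eqref{Factor}. In Type II it is an extension of the $R$-chief factor $T^u$ by a group with $h\le\beta_j-2$, by \eqref{Top}. Lemma \ref{Basic}(ii), applied to $L_1Z$, absorbs $Z$ at no cost. Hence
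\begin{equation}\label{Est}
\di(R)\le D:=\beta+\di(R/R_0),\qquad w(N)\le2\beta-2+w_0,
\end{equation}
where $w_0$ is the combined weight of the cyclic groups $N\cap Z$ and $NR_0/R_0$.

\medskip\noindent\textbf{Case $|\F|>3$.} Part 2 gives $\di(R)\le1+\lfloor2\log r\rfloor\le3r/2$. Weighting the scalars by (b), it also gives $w(N)\le2+2\lfloor2\log r\rfloor$, which is at most $3r-1$ unless $r=2$. If $r=2$, then either $R$ is metacyclic, or $R/Z_0$ is $L_2(q)$, $PGL_2(q)$ or a subgroup of $S_4$. So $h(N)\le2$ or $\ell(NZ_0/Z_0)\le3$, and $w(N)\le5$.

\medskip\noindent\textbf{Case $|\F|=3$.} The scalars now have weight $1$. So Part 2 settles $r=1$ and $r\ge5$, and Lemma \ref{Four}(iv) settles $r=2$. Let $r\in\{3,4\}$. If $m=1$, then $R$ is metacyclic and $w(N)\le5$. If $f=m=2$, the series $Z\le R_0\le R$ gives $\di(R)\le1+2+1$ and $w(N)\le2+4+1$.

Otherwise $f=1$ and $|Z|\le2$. As $GL_2(3)$ is soluble, $t\ne2$, and it follows that $k=1$. In Type II we have $\beta=2+\alpha\le t\le r$, and \eqref{Est} suffices. In Type I we have $r=4$ and $Z=L'\le\Phi(R)$, so $\di(R)\le4$ by Part 2. Let $Y\le Sp_4(2)\cong S_6$ be the completely reducible group induced by $N$ on $U$, and let $\lambda$ be the length of $U$ as a $Y$-module. Then $w(N)\le1+\lambda+\ell(Y)$, so we need $\lambda+\ell(Y)\le6$. As $O_2(Y)=1$, either $Y$ is almost simple or $|Y|$ divides $72$ or $20$. Hence $\ell(Y)\le5$, which deals with $\lambda=1$. If $\lambda>1$, the constituents have dimension at most $2$. If $j\le2$ of them have dimension $2$, then $\lambda+\ell(Y)\le(4-j)+2j\le6$.

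\medskip\noindent\textbf{Case $|\F|=2$, with no factor of Type II.} Here $f\ge2$, and every prime divisor of $m$ divides $2^f-1$. Therefore
\[h(R)\le2+\lfloor2\log m\rfloor\le fm/2-1,\]
unless $m=1$ and $f\le5$, or $(f,m)=(2,3)$. This inequality gives both assertions.

If $m=1$, then $R$ is metacyclic, so $\di(R)\le r/2$ unless $R$ is $GL_2(2)=B_2$ or $7{:}3\le GL_3(2)$. As $|R|$ divides $f(2^f-1)$, we have $\ell(N)\le f-1$ unless $N=R$ is $\Sym(3)$ or $15{:}4$. These have quotient $\Sym(3)$, with kernel $1$ or $D_{10}$, so rule (d) gives $w(N)\le f-1$.

If $(f,m)=(2,3)$, then $L=3^{1+2}$, $Z\le\Phi(R)$ and $R/L\le GL_2(3)$. The abelian normal subgroups of $R$ are cyclic, so $L$ has exponent $3$ and $L/Z$ is irreducible. By Lemma \ref{Four}(iv), $\di(R)\le1+2$, and $w(N)\le1+1+3$ if $N$ is irreducible on $L/Z$. If it is not, then $NL/L\le2^2$ and $w(N)\le1+2+2$.

\medskip\noindent\textbf{Case $|\F|=2$, with a factor of Type II.} If $f\ge4$, then \eqref{Est} gives $D\le1+\lfloor2\log m\rfloor\le2m-1$ and $w(N)\le2\beta+2\le4m-2$, as required. If $f\le3$, we may take $w_0=0$ when $f=1$, and $w_0=2$ otherwise. So both assertions follow from $D\le fm/2$. Since $\beta\le\lfloor2\log m\rfloor$, this holds if $f=3$, if $f=2$ and $m\ge5$, or if $f=1$ and $m\ge14$.

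Let $f=1$ and $m\le13$. Then $Z=1$, all factors have Type II with $t\ge3$, and we use Theorem \ref{Small}(iii). If $L$ is not simple, then either $m=9$ and $\beta\le4$, or $m=12$ and $\beta\le5$. If $L$ is simple and $m\ge5$, then $\beta=2+\alpha\le m/2$. If $m\le4$, then $R$ is simple, $S_5\cong PGL_2(5)$ or $S_6$. Thus $\ell(N)\le m-1$, and $\di(R)\le r/2$ unless $R$ is $L_3(2)$ or $Sp_4(2)$ in its natural dimension.

Finally let $f=2$ and $m\le4$. Then $|Z|\le3$, and we use Theorem \ref{Small}(ii).
\begin{itemize}
\item $m=4$. If $k=1$, then $\beta\le3$ and $D\le4$. Otherwise $R_0=Z\times A_5\times A_5$. Then $\ell(N)\le6$, and $\di(R)\le1+3$ by Lemma \ref{Basic}.
\item $m=3$. Here $|R/L|\le6$, so $\ell(N)\le5$ and $\di(R)\le2+\di(R/L)$. This is at most $r/2$ unless $r=6$ and $R/L$ is non-cyclic. In that case $R=\Gamma L_3(4)$, and Lemma \ref{Four}(iii) applies.
\item $m=2$. Here $R_0=Z\times A_5$, and $R/Z$ is $A_5$ or $S_5$. This quotient is invariably generated by two elements, one of order $5$, whose lift of order $5$ we multiply by a generator of $Z$. So $\di(R)\le2$. Also $\ell(N)\le3$ unless $N=R$ and $R/A_5\cong\Sym(3)$, when rule (d) gives $w(N)\le3$.\qedhere
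\end{itemize}
\end{proof}

\subsection{Proof of Part 1 for reducible groups}
We use induction on $n$. Write the natural module as $U\oplus W$, with $U$ irreducible and $W\ne0$. Let $G^W$ be the group induced on $W$, and $K$ the kernel. Then $K$ is faithful and completely reducible on $U$, and $\di(G)\le\di(G^W)+\di(K)$. This finishes the proof if $|\F|>2$.

Let $|\F|=2$, and discard all trivial summands. We claim that
\begin{equation}\label{Step}
\di(G)\le\di(G^W)+\lfloor(\dim U)/2\rfloor .
\end{equation}
Either $K=1$ or $K$ has no fixed vector in $U\setminus\{0\}$, so induction gives this unless $K$ is exceptional on $U$. If $K=B_j$ with $j\ge4$, then $G$ permutes the $j/2$ factors of $O_3(K)$ transitively, so $K$ contributes at most $2\le j/2$. Each of the other four exceptional groups is self-normalising in $GL(U)$ and has a unique maximal normal subgroup. For these, $G=K\times G^W$, and Lemma \ref{Basic}(iii) gives \eqref{Step}.

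By repeated use of \eqref{Step}, we are done once we find a non-zero summand $W$ with $\di(G^W)\le(\dim W)/2$. So we may assume that $G$ induces $S_3$, $7{:}3$, $L_3(2)$ or $S_6$ on each constituent. Consider the group $Y$ induced on the sum of two constituents.
\begin{itemize}
\item If both have dimension $3$, then $\di(Y)\le3$ by \eqref{Step}.
\item If just one has dimension $3$, the two groups have no common non-trivial quotient, so their only subdirect product is the direct product. Pairing their generators gives $\di(Y)\le2$ in dimension $5$, and $\di(Y)\le3$ in dimension $7$.
\item If the dimensions are $4$ and $2$, then $Y$ is $S_6\times S_3$ or $(A_6\times3).2$, and $\di(Y)\le3$ by Lemma \ref{Basic}.
\item If both are $4$, then $Y$ is $S_6$, $S_6\times S_6$ or $(A_6\times A_6).2$, and $\di(Y)\le4$ by Lemma \ref{Basic}.
\item If both are $2$ and the sign characters differ, then $Y=S_3\times S_3$. This is invariably generated by $(\sigma,\tau)$ and $(\tau,\sigma)$, where $\sigma$ and $\tau$ have orders $3$ and $2$.
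\end{itemize}
Each of these possibilities provides a suitable $W$. It remains that all constituents have dimension $2$ and the same sign character. Then $G=3^j{:}2$ with $j\le n/2$, so either $\di(G)\le j+1\le n/2$ or $G=B_n$. \qed

\section{The proofs of Theorems \ref{Trans} and \ref{Prim}}\label{Perm}
\begin{proof}[Proof of Theorem \ref{Trans}]
Put $\phi(n)=n/\sqrt{\log n}$. We prove $\di(G)\le C\phi(n)$ by induction, for a suitable absolute constant $C$. If $G$ is primitive, then $\di(G)\le\ell(G)\ll\log n$ by Theorem \ref{Known}(iii). Otherwise $G$ is large in $R\wr S$, with $R$ primitive of degree $r\ge2$, $s\ge2$ and $n=rs$. Then $\ell(N)\ll\log r$, so Proposition \ref{Wreath}(i) and Lemma \ref{Kappa}(ii) give
\[\di(G)\le(C+C_1\log r)\,\phi(s)\]
with $C_1$ absolute. Now $\phi(s)/\phi(n)\le\sqrt{1+\log r}/r$. The right side is at most $1/\sqrt2$, and its product with $\log r$ is bounded. Hence $\di(G)\le(C/\sqrt2+C_2)\phi(n)$ with $C_2$ absolute, and any $C\ge4C_2$ that covers the primitive case will do.
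\end{proof}

\begin{proof}[Proof of Theorem \ref{Prim}]
The socle of $G$ is a product of at most two minimal normal subgroups. So $\di(G)\le4+\di(\overline G)$, where $\overline G=G/\Soc(G)$. We express $\overline G$ as a large subgroup of $R\wr S$, with $S$ transitive of degree $s\ge1$, in such a way that $x=(\log n)/s$ satisfies
\begin{equation}\label{Both}
x\ge1,\qquad h(N)\ll1+\log x,\qquad \ell(N)\ll x .
\end{equation}

If $G$ is affine, then $\overline G$ is an irreducible linear group. Take $R\le GL_r(p)$ primitive, so that $x=r\log p$. Part 2 of Theorem \ref{Main} bounds $h(N)$. Theorem \ref{Known}(iii), applied to the primitive permutation group $p^r{:}R$, bounds $\ell(N)$.

Otherwise let $T^s$ be a minimal normal subgroup. Then $\overline G\le\Out(T)\wr\Sym(s)$, and we take $R\le\Out(T)$, so that $h(N)\le3$. The O'Nan--Scott theorem \cite{LPS} gives $n\ge\mu(T)^{s/2}$. Hence $x>1$ and $\ell(N)\le\log|\Out(T)|\le2x$. This establishes \eqref{Both}.

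Put $y=xs=\log n$. If $s\ge\sqrt y$, then $s\ge2$. Proposition \ref{Wreath}(i), Lemma \ref{Kappa}(ii) and Theorem \ref{Trans} then give $\di(\overline G)\ll xs/\sqrt{\log s}\ll y/\sqrt{\log y}$. If $s<\sqrt y$, then $x>\sqrt y$, and
\[\di(\overline G)\le s+s\,h(N)\ll y(1+\log x)/x\ll y/\sqrt{\log y}.\qedhere\]
\end{proof}

\end{document}
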